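\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divi}{div}

\title[Threefolds of globally $F$-regular type]{Threefolds of globally $F$-regular type and positive coregularity are of Fano type}
\author{Claude}
\date{Autonomous unpublished manuscript}

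\begin{document}

\begin{abstract}
We prove that a projective threefold of dense globally $F$-regular type is of Fano type as soon as it carries one log Calabi--Yau structure without maximal intersection. The anticanonical divisor is not assumed to be nef, big or $\Q$-Cartier. In particular, the conjecture of Schwede and Smith holds for threefolds of positive coregularity.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. This paper is about the following problem of Schwede and Smith.

\begin{conjecture}[{\cite[Question 7.1]{SS}}]\label{cj}
A normal projective variety of globally $F$-regular type is of Fano type.
\end{conjecture}

The converse is a theorem of \cite{SS}. The conjecture holds for Mori dream spaces \cite{GOST} and for surfaces \cite{Oka,GT,HP}. Cascini, Kawakami and Takagi proved it for smooth threefolds with nef anticanonical divisor \cite{CKT}. More recently, Ajit and Apsley characterized varieties of Fano type by a uniform lower bound for $F$-signatures modulo $p$ \cite{AA}. The hypothesis of the conjecture provides no such uniformity, and one globally $F$-regular fiber in a family does not force the generic fiber to be of Fano type \cite{ST}.

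We treat threefolds under a condition on the singularities of an anticanonical divisor, with no condition on its positivity. A \emph{complement} of a pair $(X,\Delta)$ is a $\Q$-divisor $B\ge\Delta$ such that $(X,B)$ is lc and $K_X+B\sim_\Q0$. It is \emph{maximal} if a dlt modification of $(X,B)$ has a zero-dimensional lc center. This property is a crepant birational invariant \cite{dFKX}. A variety without maximal complements is said to have \emph{positive coregularity} \cite{Mor}.

We say that $(X,\Delta)$ is \emph{of dense Fano type} if a dense set of its reductions are of Fano type (Definition \ref{df:dense}). Pairs of dense globally $F$-regular type have this property.

\begin{theorem}\label{th:main}
Let $(X,\Delta)$ be a projective threefold pair of dense Fano type. If $(X,\Delta)$ has a complement which is not maximal, then it is of Fano type.
\end{theorem}

For example, Conjecture \ref{cj} holds for a smooth threefold which has an snc anticanonical divisor without triple points. The existence of some complement follows from the boundedness of complements in large characteristic. We take this from the recent preprint of Jiang \cite{Jia}, who attributes part of the result to J.~Liu.

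\begin{corollary}\label{cr:main}
Let $X$ be a normal projective threefold of dense globally $F$-regular type.
\begin{enumerate}
\item $X$ has a complement. Either $X$ is of Fano type, or all its complements are maximal.
\item If $X$ has positive coregularity, or admits a birational contraction to a variety of positive coregularity, then $X$ is of Fano type.
\end{enumerate}
\end{corollary}

There are smooth Fano threefolds of positive coregularity \cite{ALP}, and (2) settles Conjecture \ref{cj} for every normal projective threefold mapping birationally onto one of them. The theorem for surfaces is also a special case (Remark \ref{rm:surface}). The proof of Theorem \ref{th:main} does not use \cite{Jia}. We do not prove the conjecture for threefolds all of whose complements are maximal.

The proof goes as follows. As in \cite{GOST,Oka}, we run an MMP in the anticanonical direction. Lifting it from characteristic $p$ is obstructed by flips, as explained in the last section of \cite{Oka}. We therefore construct all flips in characteristic zero, on a dlt model of the complement. They exist and terminate for a divisor supported on the reduced boundary, as long as it stays pseudo-effective on the lc centers (Lemmas \ref{lm:flip} and \ref{lm:termination}). Reduction modulo $p$ supplies such a divisor for any finite set of models (Proposition \ref{pr:modp}). The main point is to pass to all models at once. We do so by showing that finitely many rational inequalities suffice (Lemma \ref{lm:finite} and Proposition \ref{pr:support}).

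The termination argument is a variant of Shokurov's special termination. The use of Zariski decompositions to compare characteristics comes from \cite{GT}, and the observation that effectivity keeps a nef divisor on a surface nef modulo $p$ appears in \cite{CKT}.

\section{Preliminaries}

For singularities, adjunction and the MMP we follow \cite{KM,Kol}. A \emph{pair} $(X,\Delta)$ consists of a normal projective variety and an effective $\Q$-divisor. We do not require $K_X+\Delta$ to be $\Q$-Cartier.

\begin{definition}\label{df:dense}
A pair $(X,\Delta)$ is \emph{of Fano type} if there is a $\Q$-divisor $\Omega\ge\Delta$ such that $(X,\Omega)$ is klt and $-(K_X+\Omega)$ is ample.

Spread a pair over $k$ out over a finitely generated subring $\Lambda\subset k$, and denote by a subscript $\mu$ the geometric fiber over a closed point $\mu\in\Spec\Lambda$. The pair is \emph{of dense Fano type} (resp.\ \emph{of dense globally $F$-regular type}) if $(X_\mu,\Delta_\mu)$ is of Fano type (resp.\ globally $F$-regular) for a dense set of $\mu$.
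\end{definition}

These conditions are preserved when $\Lambda$ is enlarged. The second implies the first by \cite[Theorem 4.3]{SS}. We say that $\mu$ is \emph{general} if it lies in a dense open set, chosen after spreading out the finitely many objects under consideration. Intersection numbers and irreducibility are preserved for general $\mu$.

The next two lemmas express the Fano type property in terms of rational functions.

\begin{lemma}\label{lm:criterion}
Let $B$ be a complement of $(X,\Delta)$ over $k$ such that $B-\Delta$ is big. Suppose that $g\in k(X)^*$ is regular outside $\Supp(B-\Delta)$ and has a pole along every lc place of $(X,B)$. Then $(X,\Delta)$ is of Fano type.
\end{lemma}

\begin{proof}
For a small rational $\eta>0$, put $B'=B+\eta\divi(g)$. Then $B'\ge\Delta+\frac12(B-\Delta)$, and a log resolution shows that $(X,B')$ is klt. Write $B-\Delta\sim_\Q H+E$ with $H$ ample and $E\ge0$. The divisor $\Omega=B'+\eta'(E-B+\Delta)$ works for $0<\eta'\ll1$.
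\end{proof}

\begin{lemma}\label{lm:functions}
Let $(X,\Delta)$ be of Fano type over an algebraically closed field of any characteristic, and let $B\ge\Delta$ satisfy $K_X+B\sim_\Q0$. Let $R$ be the ring of regular functions on $X\setminus\Supp(B-\Delta)$.
\begin{enumerate}
\item The fraction field of $R$ is the function field of $X$.
\item Given finitely many divisors over $X$ of log discrepancy zero for $(X,B)$, some element of $R$ has a pole along all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Omega$ as in Definition \ref{df:dense}. For a suitable $m$, the divisor $M=m(B-\Omega)$ is very ample, and $H^0(X,M)\subset R$. This gives (1). If $E$ has log discrepancy zero for $(X,B)$, then $\ord_E(M)/m$ is its log discrepancy for $(X,\Omega)$, which is positive. So a general element of $H^0(X,M)$ gives (2).
\end{proof}

We now study the surfaces that occur in the boundary. Fix a positive integer $n$. An \emph{$n$-surface} is a projective plt surface pair $(S,B_S)$ over $k$ with $n(K_S+B_S)\sim0$. Such a surface is $\Q$-factorial, and $Z_S:=\lfloor B_S\rfloor=Z_1+\dots+Z_r$ is a disjoint union of smooth curves.

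A curve $C\not\subset Z_S$ with $C^2<0$ is negative for the plt pair $(S,B_S+\eta C)$, $0<\eta\ll1$, so it can be contracted. The contraction is crepant for $K_S+B_S$ and yields another $n$-surface. In particular the $Z_i$ remain disjoint.

\begin{lemma}\label{lm:surface}
Let $(S,B_S)$ be an $n$-surface.
\begin{enumerate}
\item We have $r\le2$. If $r=2$, then $Z_1,Z_2$ are sections of a $\PP^1$-fibration for which $B_S-Z_S$ is vertical, and $Z_1^2+Z_2^2\le0$.
\item If $r=1$, then $Z_1^2$ is at most a constant $C(n)$.
\item $D\cdot Z_i\in\frac1{n!}\Z$ for every integral Weil divisor $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $r\ge2$ and run the MMP for $K_S+B_S-Z_S\sim_\Q-Z_S$. It contracts no $Z_i$ and ends with a Mori fiber space. Since the $Z_i$ are disjoint, the base is a curve and they are all horizontal. The boundary has degree two on a fiber, so $r=2$, both curves are sections, and the rest of the boundary is vertical. On the Mori fiber space $(Z_1-Z_2)^2=0$. On $S$ the self-intersections can only be smaller.

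(2) All log discrepancies of $(S,B_S)$ lie in $\frac1n\Z$, so $(S,B_S-Z_1)$ is $\frac1n$-lc. If $Z_1^2>0$, its anti-log canonical divisor is nef and big. Such surfaces are bounded \cite{Ale}, and $Z_1^2\le\vol(-K_S)$.

(3) At a point of $Z_i$, the surface has a cyclic quotient singularity of some order $d$, and the different of $B_S-Z_i$ has coefficient at least $1-1/d$ \cite[3.35]{Kol}. This coefficient lies in $\frac1n\Z$ and is less than one. Hence $d\le n$.
\end{proof}

A \emph{test class} on an $n$-surface is either a general fiber of a $\PP^1$-fibration, or the pullback of a curve $Z_i$ of positive square on an $n$-surface obtained by contracting curves outside $Z_S$. A test class $\gamma$ is nonzero and nef, and remains so for general $\mu$. Its degree on any integral Weil divisor lies in $\frac1{n!}\Z$. By Lemma \ref{lm:surface}, if all $Z_i^2\ge-c$ on $S$, then the numbers $\gamma\cdot Z_i$ lie in a finite set depending only on $n$ and $c$.

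\begin{lemma}\label{lm:test}
Let $D$ be an $\R$-divisor on an $n$-surface such that $D+tZ_S$ is big for $t\gg0$. If $D\cdot\gamma\ge0$ (resp.\ $>0$) for all test classes $\gamma$, then $D$ is pseudo-effective (resp.\ big).
\end{lemma}

\begin{proof}
We may assume that $D$ is not big. Choose $t_0\ge0$ such that $D_0=D+t_0Z_S$ is pseudo-effective but not big. It suffices to find a test class with $D_0\cdot\gamma=0$. Indeed, bigness of $D_0+tZ_S$ then gives $Z_S\cdot\gamma>0$, and $D\cdot\gamma=-t_0Z_S\cdot\gamma$. Let $D_0=P+N$ be the Zariski decomposition, so that $P^2=0$.

Suppose that $P\not\equiv0$. Then $P\cdot Z_S>0$, so $K\cdot P<0$ on the minimal resolution. Decompose $P$ by the cone theorem. Since $P$ is nef of square zero, we find a $P$-trivial $K$-negative extremal ray. After contracting $P$-trivial $(-1)$-curves we reach a $P$-trivial ruling. By the Hodge index theorem $P$ is proportional to its fiber. The ruling therefore descends to $S$, and we take its general fiber as $\gamma$.

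Suppose that $P\equiv0$. Contract the components of $N$ outside $Z_S$. On the resulting $n$-surface, $D_0$ is numerically a combination of those $Z_i$ which have negative square. As $D_0+tZ_S$ is big, some $Z_j$ has positive square. We take its pullback as $\gamma$.
\end{proof}

\begin{lemma}\label{lm:big}
Let $N$ be a $\Q$-divisor on an $n$-surface. Suppose that for a dense set of $\mu$ there is a number $t_\mu$ such that $N+t_\mu Z_S$ is big on $S_\mu$. Then $N+tZ_S$ is big on $S$ for $t\gg0$.
\end{lemma}

\begin{proof}
This is clear if some $Z_i^2>0$. If some $Z_i^2=0$, then $Z_i$ is nef on $S_\mu$. Hence $N\cdot Z_i>0$, and $N+tZ_i$ is big for $t\gg0$.

Otherwise all $Z_i^2$ are negative, the case $r=0$ being allowed. Choose $t_i$ such that $D=N+\sum t_iZ_i$ is orthogonal to every $Z_i$. For $t\ge\max t_i$, the divisors $D$ and $N+tZ_S$ have the same volume, both on $S$ and on $S_\mu$. So it suffices to show that if $D$ is not big, then $D_\mu$ is not big for general $\mu$.

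If $D$ is not pseudo-effective, it has negative degree on an ample divisor and we are done. Otherwise let $P$ be its positive part. If $P\equiv0$, then $D_\mu$ is numerically supported on a negative definite set of curves. If $P\not\equiv0$, we use numerical nonvanishing for generalized lc surfaces \cite{HL}: a nef $\Q$-divisor on an lc Calabi--Yau surface pair is numerically equivalent to an effective $\R$-divisor. Nefness of $P_\mu$ can then be checked on the components of that divisor, so $P_\mu$ is nef for general $\mu$. Since $D\cdot P=0$, the divisor $D_\mu$ is not big.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

\subsection{Models}
Let $B$ be a non-maximal complement, and fix $n$ with $n(K_X+B)\sim0$. We write $B$ also for the crepant boundary on other birational models. Note that $\lfloor\Delta\rfloor=0$, as some general reduction is of Fano type.

On a $\Q$-factorial dlt modification write
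\[
B=\Sigma+\Delta'+\Theta,\qquad \Sigma=\lfloor B\rfloor,
\]
where $\Delta'$ is the part of the strict transform of $\Delta$ outside $\Sigma$. The divisor $\Theta$ is effective and contains no lc center. For small $\eta>0$, run the MMP for the dlt pair with log canonical divisor $K+B+\eta\Theta\sim_\Q\eta\Theta$, and apply log abundance \cite{KMM}. We obtain a variety $Y$ with the following properties.
\begin{enumerate}
\item[(a)] $(Y,B)$ is $\Q$-factorial, dlt and crepant birational to $(X,B)$. It has no zero-dimensional lc center.
\item[(b)] The prime divisors of $Y$ outside $\Supp(\Sigma+\Theta)$ are exactly those of $X$ outside $\Supp(B-\Delta)$.
\item[(c)] There is a contraction $f\colon Y\to V$ with $\Theta=f^*A$, where $A$ is ample and effective. If $\Theta=0$, then $V$ is a point.
\end{enumerate}

The lc centers are the components $S$ of $\Sigma$ and the components of their pairwise intersections, which we call \emph{double curves}. Distinct double curves are disjoint, and each meets exactly two components of $\Sigma$. By adjunction, each $S$ is an $n$-surface, and $Z_S$ is the sum of the double curves in $S$. For a double curve $Z\subset S\cap S'$ we have
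\begin{equation}\label{eq:self}
S'\cdot Z=(Z^2)_S.
\end{equation}
The proof of Lemma \ref{lm:surface}(3) applies at the codimension two points of $Y$ on $S$. It shows that for an integral divisor $D$ on $Y$, the class $n!D|_S$ is represented by an integral Weil divisor. Hence the degrees of $D$ on double curves and test classes lie in $(n!)^{-2}\Z$.

We have $\Theta|_S\le B_S-Z_S$. So if $S$ contains two double curves $Z_1,Z_2$, then $f$ contracts the fibers of the ruling in Lemma \ref{lm:surface}(1), and
\begin{equation}\label{eq:image}
f(Z_1)=f(Z_2)=f(S).
\end{equation}
Let $\Sigma_1$ be the union of the connected components of $\Sigma$ all of whose double curves, if any, are contracted by $f$. Put $\Sigma_2=\Sigma-\Sigma_1$. By \eqref{eq:image}, no lc center in $\Sigma_2$ is mapped to a point.

A \emph{model} is a projective $\Q$-factorial variety $Y'$ over $V$, with a birational map to $Y$ over $V$, such that $(Y',B)$ is dlt and the map is an isomorphism in codimension one and at the generic points of all lc centers. The statements above hold on every model. We use the same letters for divisors and lc centers on all models.

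\begin{definition}
An effective $\R$-divisor $D$ supported on $\Sigma_1$ is \emph{admissible} (resp.\ \emph{strictly admissible}) on a model if its restriction to each lc center in $\Sigma_1$ is pseudo-effective (resp.\ big) over $V$.
\end{definition}

For a double curve $Z$, this is a condition on the sign of $D\cdot Z$. For a component $S$ there is no condition if $\dim f(S)=2$. If $\dim f(S)=1$, it is a condition on the sign of $D\cdot F_S$, where $F_S$ is a component of a general fiber of $S\to f(S)$. This number does not depend on the model.

\begin{lemma}\label{lm:nef}
If an effective $\Q$-divisor $D$ supported on $\Sigma_1$ is nef over $V$ on one model, then it is admissible on all models.
\end{lemma}

\begin{proof}
Let $H$ be ample on that model and let $\varepsilon>0$ be rational. For $c\gg0$, the divisor $D+\varepsilon H+c\Theta$ is $\Q$-linearly equivalent to an effective divisor containing no lc center. This property passes to every model. Let $\varepsilon$ tend to zero.
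\end{proof}

\subsection{Flips}

\begin{lemma}\label{lm:flip}
Let $D$ be a $\Q$-divisor admissible on a model $Y'$. Only finitely many curves contracted by $f$ are $D$-negative. If there is one, then there is a $D$-flip $Y'\dashrightarrow Y^+$ over $V$ to another model. The flipping curves lie in $\Supp D$ and are not double curves.
\end{lemma}

\begin{proof}
A $D$-negative curve lies in a component $S$ of $D$. As $D|_S$ is pseudo-effective over $V$, only finitely many such curves are contracted by $f$. By admissibility none of them is a double curve.

Suppose that there is one. Take an ample $H$ and the least $\varepsilon>0$ such that $M=D+\varepsilon H$ is nef over $V$. Then $\varepsilon$ is rational. For a general choice of the class of $H$, the contracted $M$-trivial curves are numerically proportional.

We use the basepoint-free theorem of Reid--Fukuda type \cite{Fuj} in the following form. If $(Y',B)$ is lc with $K_{Y'}+B\sim_\Q0$, then a $\Q$-Cartier divisor which is relatively nef, and relatively big on $Y'$ and on each lc center, is relatively semiample. This applies to $M$. We get an extremal small contraction $Y'\to W$ over $V$, which is an isomorphism at the generic points of the lc centers.

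We can therefore choose an effective $D'\sim_{\Q,W}D$ containing no lc center. For small $\eta>0$, the morphism $Y'\to W$ is a flipping contraction of the dlt pair $(Y',B+\eta D')$. Its flip exists and is a model.
\end{proof}

We record the numerical effect of such a flip. Let $p,q$ be the projections from the normalized graph to $Y'$ and $Y^+$, and write $p^*D=q^*D^++F$. The divisor $-F$ is ample over $W$. By the negativity lemma $F$ is effective, and its support is the whole preimage of the flipping locus. Hence, for a double curve $Z$,
\begin{equation}\label{eq:degree}
D^+\cdot Z\le D\cdot Z,\quad\text{strictly if $Z$ meets the flipping locus.}
\end{equation}
Each component of $F$ is finite over the product of a flipping curve and a flipped curve. Therefore
\begin{equation}\label{eq:cube}
(D^+)^3-D^3=F\cdot(-p^*D)\cdot q^*D^+>0.
\end{equation}
Finally, let $S_0$ be a component of $\Sigma$ outside $\Supp D$. It contains no flipping curve, so $S_0+cD\equiv_W0$ for some $c\ge0$. Thus $p^*S_0=q^*S_0^+-cF$, and
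\begin{equation}\label{eq:outside}
S_0^+\cdot Z\ge S_0\cdot Z.
\end{equation}

\begin{lemma}\label{lm:termination}
There is no infinite sequence $Y_0\dashrightarrow Y_1\dashrightarrow\cdots$ of $D$-flips over $V$ between models on each of which the $\Q$-divisor $D$ is admissible.
\end{lemma}

\begin{proof}
We may assume that $D=\sum a_SS$ is integral. Its degrees on double curves are nonnegative elements of $(n!)^{-2}\Z$. By \eqref{eq:degree}, after truncating the sequence, every flip is an isomorphism near the double curves.

Fix a component $S$ of $D$, and let $S_j\subset Y_j$ be its transforms. They are crepant birational $n$-surfaces, isomorphic near $Z_S$. A prime divisor of $S_j$ has log discrepancy at most one. If it is exceptional over $S_0$, its center lies in the klt locus of $(S_0,B_{S_0})$. There are only finitely many such valuations \cite[Proposition 2.36]{KM}. So one smooth projective surface $\widetilde S$ dominates all the $S_j$.

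In particular, the number of exceptional curves on the minimal resolution of $S_j$ is bounded. Their self-intersections are at least $-2n$, because $S_j$ is $\frac1n$-lc. It follows that the numbers $(D|_{S_j})^2$ have bounded denominators.

We claim that they are also bounded above. Let $N_j$ be the pullback of $D|_{S_j}$ to $\widetilde S$. Restricting the divisors $F$ of the successive flips gives $N_j\equiv N_0-E_j$, where $E_j$ is effective and its components are contracted by $f$. There are three cases.
\begin{itemize}
\item If $f(S)$ is a point, then $N_j$ is pseudo-effective, and $N_j^2\le\vol(N_j)\le\vol(N_0)$.
\item If $f(S)$ is a surface, then $E_j$ lies in a fixed negative definite subspace.
\item If $f(S)$ is a curve, then $N_0\cdot F_S\ge0$. Removing nonnegative multiples of connected fibers from $E_j$ does not decrease $(N_0-E_j)^2$. By Zariski's lemma, we can arrange that the remainder lies in one of finitely many negative definite subspaces.
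\end{itemize}
This proves the claim. Thus $D^3=\sum a_S(D|_S)^2$ is bounded above and has bounded denominators along the sequence, contrary to \eqref{eq:cube}.
\end{proof}

\subsection{Reduction modulo $p$}

\begin{proposition}\label{pr:modp}
Given finitely many models, there is an effective divisor $L$ with support $\Sigma$ whose restriction to every lc center on each of these models is big over $V$.
\end{proposition}

\begin{proof}
Let $\mu$ be a general point such that $(X_\mu,\Delta_\mu)$ is of Fano type, and let $R$ be the ring of Lemma \ref{lm:functions} for $(X_\mu,\Delta_\mu,B_\mu)$. Let $Y'$ be one of the given models. By (b), the elements of $R$ have poles on $Y'_\mu$ only along $\Sigma$ and $\Theta$.

\emph{Step 1: a divisor depending on $\mu$.}
Take $g\in R$ with a pole along every component of $\Sigma$. Let $h_0,\dots,h_s$ be rational functions defining a projective embedding of $Y_\mu$. Multiplying by a common denominator, we may assume that they lie in $R$. For $e\gg0$, the integers
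\[
b_S=-\min_i\ord_S(g^eh_i)
\]
are positive. Put $L(\mu)=\sum b_SS$; it does not depend on $Y'$. For some $c$, the $g^eh_i$ are sections of $L(\mu)+c\Theta$ on $Y'_\mu$. They do not all vanish on $S_\mu$, and they map it birationally. Hence
\begin{equation}\label{eq:bigp}
(L(\mu)+c\Theta)|_{S_\mu}\text{ is big for every }S.
\end{equation}
We show that $L=L(\mu)$ works if $\mu$ is sufficiently general.

\emph{Step 2: the components.}
If $\dim f(S)=2$, there is nothing to prove. If $\dim f(S)=1$, then \eqref{eq:bigp} gives $L\cdot F_S>0$.

Suppose that $f(S)$ is a point. By \eqref{eq:bigp} and Lemma \ref{lm:big}, the divisor $S|_S+tZ_S$ is big for some $t$. For a test class $\gamma$ we have
\begin{equation}\label{eq:form}
\Big(\sum b_{S'}S'\Big)\cdot\gamma=b_S\,x(\gamma)+\sum_{S'\ne S}b_{S'}\,y_{S'}(\gamma),
\end{equation}
where $x(\gamma)=S\cdot\gamma$ and $y_{S'}(\gamma)=S'\cdot\gamma$. The vectors $y(\gamma)$ form a finite set. The numbers $x(\gamma)$ lie in $(n!)^{-2}\Z$, and they are bounded below because $S|_S+tZ_S$ is big.

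For each vector $y$, choose a test class with the least $x$. These finitely many classes do not depend on $\mu$, and they are nef on $S_\mu$ for general $\mu$. By \eqref{eq:bigp}, $L$ is positive on them. Since $b_S>0$, it is positive on all test classes. So $L|_S$ is big by Lemma \ref{lm:test}.

\emph{Step 3: the double curves.}
Let $Z\subset S\cap S'$ be a double curve contracted by $f$. If $Z$ has nonnegative square on $S$ or on $S'$, then \eqref{eq:bigp} gives $L\cdot Z>0$. It remains to exclude that both squares are negative.

In that case, by \eqref{eq:self}, there are positive integers $d,d'$ such that $dS,d'S'$ are Cartier and $dS\cdot Z=d'S'\cdot Z<0$. We work on $Y'_\mu$, in a neighborhood of $Z$ disjoint from $\Theta$, the other double curves and the other components of $\Sigma$. Let $\pi$ be the normalized blowup of $\cO(-dS)+\cO(-d'S')$. Its fibers have dimension at most one, and over the generic point of $Z$ it is a weighted blowup. So it has a single exceptional divisor $E$, of log discrepancy zero. We have
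\[
\pi^*(dS)=lE+D_1,\qquad\pi^*(d'S')=lE+D_2,
\]
where $l>0$ and $D_1,D_2$ are disjoint Cartier multiples of the strict transforms.

The classes $D_1|_E$ and $D_2|_E$ are numerically equal; call this class $\sigma$. It has two disjoint effective representatives, so it is nef of square zero. It dominates $Z$, so $lE\cdot\sigma=\pi^*(dS)\cdot\sigma<0$. For $0\ne h\in R$, write
\[
\divi(h)=\ord_E(h)E+c_1D_1+c_2D_2+G,
\]
where $G$ is effective, $\Q$-Cartier and does not contain $E$. Intersecting with $\sigma$ gives $\ord_E(h)\ge0$. This contradicts Lemma \ref{lm:functions}(2).
\end{proof}

We deduce that the dual graph of $\Sigma_1$ is a disjoint union of chains. Each vertex has valency at most two by Lemma \ref{lm:surface}(1). For consecutive components $S_i,S_{i+1}$ joined by a double curve $Z_i$, put
\[
u_i=(Z_i^2)_{S_i},\qquad v_i=(Z_i^2)_{S_{i+1}}.
\]
Then
\begin{equation}\label{eq:chain}
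\Big(\sum a_jS_j\Big)\cdot Z_i=a_iv_i+a_{i+1}u_i,\qquad v_i+u_{i+1}\le0.
\end{equation}
Applied to $L=\sum b_iS_i$, this gives $u_{i+1}/b_{i+1}<u_i/b_i$. So there is no cycle.

\subsection{Passing to all models}
For a union $J$ of components of $\Sigma_1$, let $\mathcal M_J$ be the set of models reached from $Y$ by finite sequences of flips as in Lemma \ref{lm:flip}, each for some divisor supported in $J$.

\begin{lemma}\label{lm:finite}
Suppose that an $\R$-divisor $D^*$ with support $J$ is admissible on all models. Then there are finitely many classes $\gamma_1,\dots,\gamma_m$, each a double curve, a fiber $F_S$, or a test class on a component mapped to a point, on some model, with the following properties.
\begin{enumerate}
\item An effective divisor $D$ with support $J$ and all $D\cdot\gamma_j\ge0$ is admissible on every model in $\mathcal M_J$.
\item If moreover $J=\Sigma_1$ and all $D\cdot\gamma_j>0$, then $D$ is strictly admissible on these models.
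\end{enumerate}
In particular, some $\Q$-divisor with support $J$ is admissible on every model in $\mathcal M_J$.
\end{lemma}

\begin{proof}
We first bound the self-intersections of double curves, uniformly over $\mathcal M_J$. Let $S_1,\dots,S_l$ be a maximal string of consecutive components of $J$.

If $S_1$ has a neighbor $S_0$ outside the string on the left, then $v_0=S_0\cdot Z_0$ is bounded below by \eqref{eq:outside}, and $u_1\le-v_0$. Otherwise $u_1\le C(n)$, whenever $u_1$ is defined. Now apply \eqref{eq:chain} to $D^*$. For $1\le i<l$, an upper bound for $u_i$ gives a lower bound for $v_i$, hence an upper bound for $u_{i+1}$. The same argument runs from the other end of the string. We conclude that $(Z^2)_S$ is bounded below for all $Z\subset S\subset J$, and that $u_i,v_i$ take only finitely many values for $1\le i<l$.

We now go through the conditions for admissibility of a divisor $D$ with support $J$.

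The double curves lying in two components of $J$ impose finitely many inequalities. On any other double curve, the degree of $D$ has the same sign as that of $D^*$. The restriction of $D$ to a component outside $J$ is effective. A component mapped onto a curve imposes one inequality, independent of the model.

It remains to consider $S\subset J$ mapped to a point. By Proposition \ref{pr:modp}, Lemma \ref{lm:test} applies to $D|_S$ on every model. Let the model range over $\mathcal M_J$ and let $\gamma$ range over the test classes of $S$. By the lower bounds above, the vectors $y(\gamma)$ in \eqref{eq:form} still form a finite set. The numbers $x(\gamma)\in(n!)^{-2}\Z$ are bounded below, because $D^*\cdot\gamma\ge0$ and $S$ has positive coefficient in $D^*$. So it is enough to keep, for each $y$, one test class with the least $x$. This proves (1) and (2).

The inequalities $D\cdot\gamma_j\ge0$ define a rational polyhedral cone containing $D^*$. A rational point of this cone close to $D^*$ gives the last assertion.
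\end{proof}

\begin{proposition}\label{pr:support}
Some $\R$-divisor with support $\Sigma_1$ is admissible on all models.
\end{proposition}

\begin{proof}
Admissibility is a closed convex condition, and it is checked separately on each connected component of $\Sigma_1$. Normalize the sum of the coefficients on each connected component to be one. By Proposition \ref{pr:modp} and compactness, some normalized divisor is admissible on all models. Let $J$ be the largest support of a divisor admissible on all models. Then $J$ meets each connected component of $\Sigma_1$.

Suppose that $J\ne\Sigma_1$. Choose a component $S\not\subset J$ meeting $J$ along a double curve $Z$. By Lemmas \ref{lm:finite}, \ref{lm:flip} and \ref{lm:termination}, there is a $\Q$-divisor $D$ with support $J$ which is nef over $V$ on some model $Y_1$. Put $D_m=mD+S$. We shall find a model on which some $D_m$ with $m>0$ is nef over $V$. By Lemma \ref{lm:nef}, this contradicts the maximality of $J$.

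We first claim that, on any model where $D$ is nef over $V$,
\begin{equation}\label{eq:claim}
D\cdot Z'=0\ \Longrightarrow\ S\cdot Z'>0\qquad\text{for every double curve }Z'\subset S.
\end{equation}
Nefness and \eqref{eq:self} give $(Z^2)_S\ge0$. Suppose that $D\cdot Z'=0$, and let $S'$ be the other component through $Z'$. If $S'\subset J$, then $S'\cdot Z'=0$. Otherwise $S'\cdot Z'=(Z'^2)_S\le-(Z^2)_S\le0$. In both cases, the inequality $L\cdot Z'>0$ of Proposition \ref{pr:modp} forces $S\cdot Z'>0$.

We can now fix $m>0$ such that the following hold on $Y_1$.
\begin{enumerate}
\item[(i)] $D_m\cdot Z'>0$ for every double curve $Z'\subset S$.
\item[(ii)] If $f(S)$ is a curve, then $D_m\cdot F_S>0$.
\item[(iii)] If $f(S)$ is a point, then $(D_m|_S)^2>0$.
\end{enumerate}
Indeed, (i) follows from \eqref{eq:claim} for $m\gg0$. In case (ii), $Z$ is the only double curve of $S$ by \eqref{eq:image}, and it is contracted by $f$. So $D\cdot F_S=0$, and $L\cdot F_S>0$ gives $S\cdot F_S>0$. In case (iii), either $(D|_S)^2>0$, or all components of $D|_S$ are $D$-trivial. In the latter case \eqref{eq:claim} gives $D|_S\cdot S|_S>0$. So (iii) holds for $m\gg0$.

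These conditions make $D_m$ admissible. In case (iii), $D_m|_S$ is big, because it has positive square and positive degree on the nef curve $Z$. On the lc centers not contained in $S$, the divisor $D_m$ restricts to the sum of a relatively nef and an effective divisor.

By Lemma \ref{lm:flip}, only finitely many contracted curves are $D_m$-negative. So for $m'\gg m$, all contracted $D_{m'}$-negative curves are $D$-trivial. If there are none, we are done. Otherwise apply Lemma \ref{lm:flip} to the admissible divisor $D_{m'}$.

The flipping curves are $D$-trivial, lie in $S$, and are not double curves. Hence they are disjoint from $J$. The flip is thus a $D_m$-flip, it is an isomorphism near $J$, and $D$ remains nef over $V$. Conditions (i)--(iii) persist with the same $m$. For (i), the degrees on double curves in $J$ are unchanged, and \eqref{eq:claim} applies to a double curve outside $J$. Condition (ii) is independent of the model. Condition (iii) follows from \eqref{eq:cube}, because $(D_m|_S)^2$ is the only term of $D_m^3$ that changes.

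We repeat this construction. It stops by Lemma \ref{lm:termination}, applied to $D_m$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{pr:support}, Lemma \ref{lm:finite} applies with $J=\Sigma_1$. Apply Proposition \ref{pr:modp} to $Y$ and to the finitely many models carrying the classes $\gamma_j$. Write the resulting divisor as $L=L_1+L_2$, with $\Supp L_i=\Sigma_i$.

We have $L_1\cdot\gamma_j>0$ for all $j$, so $L_1$ is strictly admissible on every model in $\mathcal M_{\Sigma_1}$. By Lemmas \ref{lm:flip} and \ref{lm:termination}, it is nef over $V$ on one of them, say $Y'$. The flips do not meet $\Sigma_2$. Hence $L$ is big over $V$ on every lc center of $Y'$.

Only finitely many contracted curves are $L_2$-negative. Let $T\subset f(\Sigma_2)$ be the finite set of their images, so that $L$ is nef over $V\setminus T$. No lc center is mapped into $T$. Indeed, by \cite[Theorem 4.40]{Kol}, if some lc center has image $\{v\}$, then every lc center meeting $f^{-1}(v)$ contains an lc center with image $\{v\}$. But $\Sigma_2$ contains no such center.

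The divisor $L$ is big over $V$. This is clear if $\dim V=3$. Otherwise some component $S$ of $\Sigma$ dominates $V$. If none did, the functions in Lemma \ref{lm:functions}(1) would be constant on the generic fiber of $f_\mu$, which is impossible. On a general fiber of $f$, the divisor $L$ is then effective, nef, and big on the trace of $S$. So its top self-intersection there is positive.

The basepoint-free theorem quoted in the proof of Lemma \ref{lm:flip} shows that $L$ is semiample over $V\setminus T$. Hence, for suitable $m,c>0$, the divisor $mL+c\Theta$ is Cartier and big, and its base locus contains no lc center. By (b), $B-\Delta$ is big on $X$, and a general $g\in H^0(Y',mL+c\Theta)$ is regular on $X\setminus\Supp(B-\Delta)$. Every lc place $E$ has its center in $\Sigma=\Supp L$, so
\[
\ord_E(g)=-\ord_E(mL+c\Theta)<0.
\]
Lemma \ref{lm:criterion} completes the proof.
\end{proof}

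\begin{proof}[Proof of Corollary \ref{cr:main}]
We use only that $X$ is of dense Fano type. By \cite[Theorem 1.1]{Jia}, there are constants $n$ and $p_0>5$ with the following property. Every projective lc threefold of Fano type with nef anticanonical divisor, over an algebraically closed field of characteristic $p>p_0$, has a complement $B$ with $n(K+B)\sim0$.

Let $X_\mu$ be a general reduction of Fano type. Take a small $\Q$-factorialization and run a $(-K)$-MMP \cite{Bir,BW}. Apply the quoted theorem to the output and pull the complement back. We obtain $s_\mu\in H^0(X_\mu,-nK_{X_\mu})$ such that $(X_\mu,\frac1n\divi(s_\mu))$ is lc.

For general $\mu$, this space of sections is the reduction of $H^0(X,-nK_X)$, which is therefore nonzero. Regard its elements as rational sections of $-nK_{\widetilde X}$ on a resolution $\widetilde X$. We choose $\widetilde X$, before choosing $\mu$, so that their divisors have the form $F+M$. Here $F$ is a fixed divisor with snc support, not necessarily effective, and $M$ moves in a free linear system.

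The divisor of $s_\mu$ on $\widetilde X_\mu$ is at least $F_\mu$. So log canonicity implies that all coefficients of $F$ are at most $n$. By Bertini's theorem, a general section of $-nK_X$ defines a complement of $X$. Theorem \ref{th:main} now gives (1).

A complement pushes forward under a birational contraction to a crepant birational complement. Under the hypothesis of (2) it cannot be maximal, so (2) follows from (1).
\end{proof}

\begin{remark}\label{rm:surface}
Let $X$ be a surface of dense Fano type. By the last proof, $X\times\PP^1$ has a complement. Its restriction to a general fiber over $\PP^1$ is a complement $B$ of $X$. For distinct $t_1,\dots,t_4\in\PP^1$, the divisor
\[
B\times\PP^1+\tfrac12\sum_i X\times\{t_i\}
\]
is a non-maximal complement of $X\times\PP^1$. So $X\times\PP^1$, and hence $X$, is of Fano type. This recovers the main theorem of \cite{Oka} over $k$.
\end{remark}

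\section{Concluding discussion: toward maximal complements}

Our results fall short of Conjecture \ref{cj} in dimension three. By Corollary \ref{cr:main}, what remains is the case where $\Sigma$ has triple points for every complement.

The absence of triple points enters in Step 3 of the proof of Proposition \ref{pr:modp}. If a double curve meets other components of $\Sigma$, it can have negative square on both adjacent surfaces, as happens already on toric threefolds. Such a curve may have to be flipped, and this changes the lc centers. One is led to divisors supported on arbitrary toroidal blowups. They form an infinite-dimensional space, and we do not know a substitute for Lemma \ref{lm:finite} there.

In higher dimensions, Lemmas \ref{lm:big} and \ref{lm:termination} would also need new proofs, since both rely on the intersection theory of surfaces.

\end{document}
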